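# A short proof of the finite cut theorem for CAT(0) groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papasoglu and Swenson proved that a one-ended CAT(0) group whose boundary is separated by a finite set is virtually a surface group or splits over a two-ended subgroup. We give a much shorter proof, which treats cuts of all sizes together. Čech cohomology replaces Tits geometry and rank one dynamics. A Haar measure construction replaces the theory of nesting and non-nesting actions on real trees.

## 1. Introduction

Throughout, $G$ is a one-ended group acting properly and cocompactly by isometries on a proper CAT(0) space $X$. The visual boundary $Z=\partial X$, with the cone topology, is compact, connected and metrizable.

**Theorem** (Papasoglu–Swenson [PS3]). *If $Z\setminus A$ is disconnected for some finite set $A$, then $G$ is virtually a surface group or splits over a two-ended subgroup.*

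### Previous work

For hyperbolic groups the theorem is due to Bowditch [Bo1]. Swenson [Sw] and Papasoglu–Swenson [PS1] showed that $Z$ has no cut point, and [PS1] proves the theorem for cut pairs. Haulmark [Ha] treated local cut points for spaces with isolated flats.

The only proof of the general theorem that I know is that of [PS3]. It builds on [PS1] and on the cactus tree of [PS2]. It proves that $G$ has rank one by Tits radius estimates and $\pi$-convergence, separately for nesting and non-nesting actions on that tree. It develops theories of convex subgroups, oblique projections and nesting actions. It then applies theorems of Levitt [Le] and Guirardel [Gu], and finally eliminates pieces of Seifert type.

### What is new

The proof below needs none of that machinery and quotes no result of [PS1], [PS2] or [PS3]. In particular, it assumes neither the cut point theorem nor the cut pair theorem. There are three simplifications.

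1. **Cohomology controls the dynamics.** An infinite-order element fixing a nonzero class in $\check H^1(Z;\mathbb F_2)$ gives a cyclic codimension-one subgroup (Proposition 2). If there is no such element, a coning argument gives the one dynamical fact we need (Proposition 3).
2. **The tree is metric from the start.** We take a minimal closed invariant set of half-spaces. It is either discrete or carries a non-atomic invariant measure, built like Haar measure (Proposition 11).
3. **Arc stabilizers are finite** in the non-discrete case. The basic splitting theorem of Rips theory therefore finishes the proof, with no exceptional pieces to analyse.

### Results quoted

Besides textbook material we use four results. Each is also used in some form in [PS3], and none concerns cuts of boundaries.

* **[DS]** Suppose a finitely generated one-ended group has an infinite cyclic subgroup of codimension one, meaning that its Schreier graph has at least two ends. Then the group is virtually a surface group or splits over a two-ended subgroup.
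* **[BF, Theorem 9.5]** Suppose a finitely presented group has a nontrivial, minimal, stable isometric action on an $\mathbb R$-tree. Then the tree is a line, or the group splits over an $E$-by-cyclic subgroup where $E$ fixes an arc. An action whose arc stabilizers are finite of bounded order is stable.
* **[GO]** The reduced integral Čech cohomology of $Z$ is nonzero in some degree. We need this only when $Z$ has a cut point.
* **[Sw]** $G$ has an element of infinite order.

We use the following facts from [BH]. The group $G$ is finitely presented, and its finite subgroups have bounded order. An element $g$ of infinite order translates along an axis with endpoints $g^-\ne g^+$. The lines from $g^-$ to $g^+$ fill a closed convex subspace $Y_g\times\mathbb R$. Ascending chains of virtually abelian subgroups terminate [BH, II.7.5], so a subgroup is virtually cyclic if all its finitely generated subgroups are. Finite groups count as virtually cyclic.

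### Borrowed ideas

The route from cuts to trees to Rips theory is that of Bowditch, Swenson and Papasoglu–Swenson. Lemma 1(a)–(c) is essentially in [Sw] and [PS1]. Lemma 5 is a fragment of the theory of wheels in [PS2], proved by the corner counting that goes back to [DKL]. We prove both lemmas in full. Our blocks are cross-connected components, as in [DS] and [SS]. Invariant cohomology classes were studied by Farrell [Fa] and Bowditch [Bo2], and coning cohomology classes is the method of [GO]. The alternative between ping-pong and an invariant measure is familiar from foliation theory and underlies [Le].

## 2. Limit sets

Put $\overline X=X\cup Z$ and fix $o\in X$. The *limit set* of a subset $L\subset G$ is $\Lambda L=\overline{Lo}\cap Z$. It is independent of $o$, and it is nonempty if $L$ is infinite. A subgroup has the same limit set as its finite-index subgroups, and $\Lambda G=Z$.

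**Lemma 1.**

(a) *If $g,h$ have infinite order and $g^+=h^+$, then $g^i=h^j$ for some $i,j>0$. The stabilizer of $g^+$ fixes $g^-$, so it acts on $Y_g\times\mathbb R$ by isometries of $Y_g$ times translations.*

(b) *The centralizer $C(K)$ of a subgroup $K$ fixes $\Lambda K$ pointwise. If $K$ is finitely generated and fixes $\xi\in Z$, then $C(K)o$ contains an unbounded sequence within bounded distance of the ray $[o,\xi)$.*

(c) *A subgroup with finite limit set is virtually cyclic.*

(d) *A set $L\subset G$ with finite limit set contains only finitely many left cosets of any given infinite subgroup.*

*Proof.* (a) There are $j(i)\to\infty$ with $d(g^io,h^{j(i)}o)$ bounded. By properness, $h^{-j(i)}g^i$ takes some value infinitely often, which gives the first statement. For the second, apply it to $h=sgs^{-1}$, where $s$ fixes $g^+$.

(b) If $c\in C(K)$, then $d(cko,ko)=d(co,o)$ for all $k\in K$. This gives the first statement. For the second, choose $g_no\to\xi$ within bounded distance of the ray. For each generator $s$ of $K$, the distances $d(sg_no,g_no)$ are bounded. After passing to a subsequence, $g_n^{-1}sg_n$ is therefore independent of $n$. Then $g_ng_1^{-1}\in C(K)$.

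(c), (d) We first show that an infinite subgroup $K$ with finite limit set has an element of infinite order. Suppose $K$ is torsion. Since finite subgroups have bounded order, we may assume $K$ is finitely generated. Passing to finite index, we may assume it fixes some $\xi\in\Lambda K$.

By (b), some $c\in C(K)$ fixes $\xi$ and changes the Busemann function of $\xi$ by a nonzero constant. So $c$ has infinite order. The torsion group $K$ acts on $Y_c\times\mathbb R$, trivially on the factor $\mathbb R$, and hence $\xi\in\partial Y_c$. But then the Busemann function is constant along an axis of $c$, a contradiction.

Next, let $z$ have infinite order and axis $\ell$, and let $\Lambda L$ be finite. The lines $h\ell$ with $h\langle z\rangle\subset L$ all lie in one bounded neighbourhood $N$ of $Lo$. Choose disjoint open neighbourhoods in $\overline X$ of the points of $\Lambda L$. They cover $\overline N\setminus B$ for some ball $B$. Each line $h\ell$ joins two different points of $\Lambda L$, so it meets $B$. By properness, $L$ contains only finitely many cosets $h\langle z\rangle$.

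Taking $L=K$ gives (c). For (d), if $L$ contains a coset of an infinite subgroup $K$, then $\Lambda K$ is finite, so we can take $z\in K$. ∎

## 3. Invariant cohomology classes

We use two topological facts. First, continuity of Čech cohomology gives
$$\check H^*(Z)=\varinjlim \check H^*(\overline X\setminus B),$$
where $B$ runs over the open balls about $o$. Second, a subset of $\overline X$ that is star-shaped about $o$ is contractible along geodesics.

**Proposition 2.** *If an element $g$ of infinite order fixes a nonzero class $\omega\in\check H^1(Z;\mathbb F_2)$, then $\langle g^2\rangle$ has codimension one in $G$.*

*Proof.* View classes in $\check H^1(\,\cdot\,;\mathbb F_2)$ as double covers. Extend $\omega$ to a double cover $D_0$ of $\overline X\setminus B_0$, for some ball $B_0$. Let $D_n$ be its translate by $g^n$.

Since $g\omega=\omega$, there are a ball $B\supset B_0\cup gB_0$ and an isomorphism $\phi_0:D_0\to D_1$ over $\overline X\setminus B$. Its translates are isomorphisms $\phi_n:D_n\to D_{n+1}$ over $\overline X\setminus g^nB$.

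Every point of $\overline X\setminus\{g^+\}$ has a neighbourhood that misses $g^nB$ for all large $n$. Identifying the $D_n$ by the $\phi_n$ as $n\to+\infty$ therefore defines a double cover $D^+$ of $\overline X\setminus\{g^+\}$, on which $g$ acts. Letting $n\to-\infty$ defines $D^-$ over $\overline X\setminus\{g^-\}$. The $\phi_n$ identify $D^+$ with $D^-$, equivariantly, over
$$O=\overline X\setminus\overline{\textstyle\bigcup_{n\in\mathbb Z} g^nB}.$$
All the $\phi_n$ are defined over $Z$, so they also identify $D^\pm$ with $D_0$ over $Z\setminus\{g^\pm\}$. These identifications are compatible.

The base of $D^\pm$ is contractible, so $D^\pm$ has exactly two sections, both $g^2$-invariant. Choose one, $\sigma^\pm$. Then $O$ is the disjoint union of the $g^2$-invariant open sets $\{\sigma^+=\sigma^-\}$ and $\{\sigma^+\ne\sigma^-\}$.

Both sets meet $Z$. Otherwise, after changing $\sigma^-$ if necessary, the sections would agree on $O\cap Z=Z\setminus\{g^+,g^-\}$, and together they would trivialize $\omega$. Hence both sets contain points of $X$ arbitrarily far from $\langle g\rangle o$.

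So the complement of a compact set in $\langle g^2\rangle\backslash X$ is a disjoint union of two unbounded open sets. This quotient therefore has at least two ends, and it is quasi-isometric to the Schreier graph. ∎

By [DS], the theorem holds in the situation of Proposition 2. **From now on we assume that a finite set disconnects $Z$, and that**

> $(\star)$ no element of infinite order fixes a nonzero class in $\check H^1(Z;\mathbb F_2)$.

We shall show that $G$ splits over a virtually cyclic subgroup. Since $G$ is one-ended, such a subgroup is two-ended.

## 4. Sides

Let $m\geq1$ be the least size of a set that disconnects $Z$. For an open set $U\subset Z$, write
$$\operatorname{fr}U=\overline U\setminus U,\qquad U^*=Z\setminus\overline U.$$
If $U$ and $U^*$ are nonempty, then $|\operatorname{fr}U|\ge m$. We call $U$ a *side* if equality holds. Sides exist by the definition of $m$.

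Let $U$ be a side. Since $\operatorname{fr}U^*\subset\operatorname{fr}U$, the set $U^*$ is a side with the same frontier, and $U^{**}=U$. For sides $U,V$ it follows that $U\cap V^*=\emptyset$ if and only if $U\subset V$.

The closure $\overline U$ is connected. Indeed, if it were the disjoint union of two nonempty closed sets, each would contain at least $m$ points of $\operatorname{fr}U$. By Mayer–Vietoris, the group
$$N_U=\ker\big(\check H^1(Z;\mathbb F_2)\to\check H^1(\overline U;\mathbb F_2)\oplus\check H^1(\overline{U^*};\mathbb F_2)\big)$$
therefore has order $2^{m-1}$.

**Proposition 3.** *For sides $U,V$, the limit set of $\{g\in G: gU\subset V\}$ lies in $\overline V$.*

*Proof.* Let $\alpha$ be a Čech class of positive degree on $Z$, with coefficients in $\mathbb Z$ or $\mathbb F_2$. We claim that for nonempty compact $F\subset Z$,
$$g_no\to p\in Z\setminus F\quad\Longrightarrow\quad (g_n\alpha)|_F=0\ \text{ for large } n. \tag{1}$$
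Indeed, $\alpha$ extends over some $\overline X\setminus B$, so $g_n\alpha$ extends over $\overline X\setminus g_nB$. The cone from $o$ over $F$ is compact, is contractible and misses $p$. For large $n$ it also misses $g_nB$. This proves (1).

Next, some such class $\alpha$ is nonzero on $\overline U$. Suppose not, and choose $h_no\to p\in U$. By (1), for each $\alpha$ the class $h_n\alpha$ vanishes on both $\overline U$ and $\overline{U^*}$ for large $n$.

* If $m=1$, Mayer–Vietoris gives $h_n\alpha=0$. So every $\alpha$ is zero, contradicting [GO].
* If $m\ge2$, every finite subset of $\check H^1(Z;\mathbb F_2)$ has a translate in $N_U$. So $\check H^1(Z;\mathbb F_2)$ is finite and nonzero. A power of an infinite-order element acts trivially on it, contradicting $(\star)$.

Fix $\alpha$ with $\alpha|_{\overline U}\neq0$. If $gU\subset V$, then $(g\alpha)|_{\overline V}\ne0$. Now apply (1) with $F=\overline V$. ∎

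**Corollary 4.** *No element of infinite order preserves a side, and $G$ has no finite orbit in $Z$.*

*Proof.* Suppose $g$ has infinite order and preserves $U$, hence also $U^*$. Then $g^\pm\in\operatorname{fr}U$ by Proposition 3, so $m\ge2$. A power of $g$ fixes the nonzero finite group $N_U$ pointwise, contradicting $(\star)$.

Suppose a finite-index subgroup $K$ fixes a point of $Z$. By Lemma 1(b), its centre $K\cap C(K)$ is infinite and acts trivially on $\Lambda K=Z$. Since finite subgroups have bounded order, this abelian group has an element of infinite order. That element preserves every side, a contradiction. ∎

## 5. Blocks and directions

Two sides $U,V$ *cross* if the four *corners* $U\cap V$, $U\cap V^*$, $U^*\cap V$, $U^*\cap V^*$ are nonempty.

**Lemma 5.** *Suppose that $V$ crosses $U$.*

(a) *The sets $V\cap\operatorname{fr}U$, $V^*\cap\operatorname{fr}U$, $U\cap\operatorname{fr}V$ and $U^*\cap\operatorname{fr}V$ have the same size, and the corners are sides.*

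(b) *The unordered pair $\{V\cap\operatorname{fr}U,\ V^*\cap\operatorname{fr}U\}$ does not depend on $V$.*

*Proof.* Let $Q$ be an open set meeting $U$. Then
$$\operatorname{fr}(U\cap Q)\subset(U\cap\operatorname{fr}Q)\cup(\overline Q\cap\operatorname{fr}U).$$
The left side has at least $m$ points, so
$$|U\cap\operatorname{fr}Q|\ \ge\ |\operatorname{fr}U\setminus\overline Q|. \tag{2}$$

(a) Apply (2) to $U$ or $U^*$, with $Q=V$ or $V^*$. It shows that each of the last two sets is at least as large as each of the first two. By symmetry, all four have the same size $k$. The frontier of a corner then has at most $k+(m-k)$ points.

(b) Let $V'$ also cross $U$, with corresponding size $k'$. Each of $V,V^*,V',V'^*$ meets $U$, and finite sets are nowhere dense in $Z$. After replacing $V'$ by $V'^*$ if necessary, both $Q=V\cap V'$ and $Q'=V^*\cap V'^*$ therefore meet $U$.

The frontiers of $Q$ and $Q'$ lie in $\operatorname{fr}V\cup\operatorname{fr}V'$, and their intersection lies in $\operatorname{fr}V\cap\operatorname{fr}V'$. Together with (2), this gives
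$$k+k'\ \ge\ |U\cap\operatorname{fr}Q|+|U\cap\operatorname{fr}Q'|\ \ge\ |(V^*\cup V'^*)\cap\operatorname{fr}U|+|(V\cup V')\cap\operatorname{fr}U|.$$
Each term on the right is at least $\max(k,k')$. So $k=k'$ and both terms equal $k$, which proves (b). ∎

Fix a side $U_0$, and let $\mathcal U$ be the set of translates of $U_0$ and $U_0^*$. Consider the equivalence relation on $\mathcal U$ generated by crossing and by $U\sim U^*$. Its classes are called *blocks*, and $[U]$ denotes the block of $U$. The set $\Omega$ of blocks is countable, and $G$ acts transitively on it.

**Lemma 6.** *For a block $y$ with stabilizer $G_y$, one of the following holds.*

(i) *$G_y$ preserves a nonempty finite subset of $Z$.*

(ii) *$G_y$ is torsion, $y$ contains crossing sides, and crossing sides in $y$ have disjoint frontiers.*

*In particular $G_y\neq G$, so $|\Omega|\ge2$.*

*Proof.* If $y=\{U,U^*\}$, then $G_y$ preserves $\operatorname{fr}U$. Otherwise every $U\in y$ is crossed by some $V\in y$. Put $I(U)=\operatorname{fr}U\cap\operatorname{fr}V$. By Lemma 5(b) this is independent of $V$. Since $I(U)=I(U^*)=I(V)$, it is constant on $y$. If it is nonempty, (i) holds.

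Suppose it is empty. Then $V$ and $V^*$ each contain half of $\operatorname{fr}U$. Glue the trivial double covers of $\overline U$ and $\overline{U^*}$, exchanging the sheets exactly at the points of $V\cap\operatorname{fr}U$. The resulting class $\omega_U=\omega_{U^*}$ is nonzero, because $\overline U$ and $\overline{U^*}$ are connected. Using $V^*$ gives an isomorphic cover, so by Lemma 5(b) the class is independent of $V$.

Both $\omega_U$ and $\omega_V$ are assembled from trivial covers of the four closed corners. The frontier of $U\cap V$ is $(V\cap\operatorname{fr}U)\sqcup(U\cap\operatorname{fr}V)$. So exchanging the sheets over $\overline{U\cap V}$ turns one gluing into the other, and $\omega_U=\omega_V$. Thus $\omega_U$ depends only on $y$, and $G_y$ is torsion by $(\star)$.

The last statement follows from Corollary 4 and [Sw]. ∎

If $U,V\in\mathcal U$ lie in different blocks, they do not cross and $U\notin\{V,V^*\}$. So exactly one corner is empty. That is, exactly one of the inclusions
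$$U\subset V,\qquad U^*\subset V,\qquad U\subset V^*,\qquad U^*\subset V^*$$
holds. Whether it is one of the first two depends only on $[U]$: if $U\subset V$ and $U'$ crosses $U$, then both $U'$ and $U'^*$ meet $V$. Define
$$\widehat V=\{[U]\neq[V]:\ U\subset V\text{ or }U^*\subset V\}.$$
Then $\Omega=\widehat V\sqcup\{[V]\}\sqcup\widehat{V^*}$.

For $x,y\in\Omega$, put $L(x,y;V)=\{g: gx\in\widehat V,\ gy\in\widehat{V^*}\}$. Proposition 3 gives
$$\Lambda\{g: gx\in\widehat V\}\subset\overline V,\qquad\text{and hence}\qquad \Lambda L(x,y;V)\subset\operatorname{fr}V. \tag{3}$$
The first inclusion, applied to $V^*$, gives
$$g_no\to p\in V\quad\Longrightarrow\quad g_nx\in\widehat V\cup\{[V]\}\ \text{ for large }n. \tag{4}$$

A *direction at* $y\in\Omega$ is a class of the following equivalence relation on $\Omega\setminus\{y\}$: two blocks are equivalent if they belong to the same sets $\widehat V$ with $V\in y$. We say that $y$ is *between* two blocks if they lie in different directions at $y$.

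**Lemma 7.** *Let $x\neq y$. Let $P$ be the direction at $x$ containing $y$, and $Q$ the direction at $y$ containing $x$. Then $P\cup Q=\Omega$.*

*Proof.* Suppose $w\notin P\cup Q$. There are $U\in x$ and $V\in y$ with $w\in\widehat U\cap\widehat V$, $y\in\widehat{U^*}$ and $x\in\widehat{V^*}$. The last two conditions force the unique empty corner of $U,V$ to be $U\cap V$. A member of $w$ contained in $U$ is then contained in $V^*$. This contradicts $w\in\widehat V$. ∎

In particular, no set is a direction at two different blocks, since it would miss both $P$ and $Q$. So the stabilizer of a direction at $y$ lies in $G_y$.

## 6. A direction with small stabilizer

**Proposition 8.** *Some direction has virtually cyclic stabilizer.*

*Proof.* Suppose not. Fix a block $y$ and put $S=G_y$. We first show:
$$\text{if } U,V\in y \text{ and } U\cap V\neq\emptyset,\text{ then }\Lambda S\text{ meets }U\cap V. \tag{5}$$
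Apply (4) to a point $p\in U\cap V$ and to two different blocks. It shows that $\widehat U\cap\widehat V$ is nonempty, so it contains a direction $P$ at $y$. The set $\Lambda G_P$ is infinite by Lemma 1(c), and it lies in $\overline U\cap\overline V$ by (3). So it meets $U\cap V$.

We now treat the two cases of Lemma 6.

**Case (i).** A finite-index subgroup $S_0\le S$ fixes a point $\xi\in Z$. Fix $U\in y$ and directions $P_1\subset\widehat U$ and $P_2\subset\widehat{U^*}$ at $y$. Choose finitely generated subgroups $K_i\le S_0\cap G_{P_i}$ that are not virtually cyclic.

The infinite set $\Lambda K_1$ lies in $\overline U$, so it does not lie in $\overline{U^*}$. By (3), $K_1$ has no orbit contained in $\widehat{U^*}$. Likewise $K_2$ has no orbit contained in $\widehat U$.

Let $C$ be the centralizer of $\langle K_1,K_2\rangle$, and let $c\in C$. Both $K_i$ fix $cy$, so $cy$ lies in neither $\widehat U$ nor $\widehat{U^*}$. Thus $cy=y$. Now $cP_i$ is a $K_i$-invariant direction at $y$, so $cP_1\subset\widehat U$ and $cP_2\subset\widehat{U^*}$. By (3), $\Lambda C$ is finite.

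By Lemma 1(b) and (c), $C$ is virtually cyclic and $\xi\in\Lambda C$. So $\xi=z^+$ for some $z\in C\le S$ of infinite order. By Lemma 1(a), $S_0$ preserves $Y_z\times\mathbb R$. Hence $\Lambda S$ lies in $\Sigma=\partial(Y_z\times\mathbb R)$. This is the suspension of $\partial Y_z$, and $\partial Y_z\ne\emptyset$ because $\Lambda S$ is infinite.

Remove from $\Sigma$ the poles and the finitely many levels that meet $\operatorname{fr}U$. What remains is dense in $\Sigma$ and is a finite union of bands $\partial Y_z\times J$, with $J$ an open interval. The set $U$ is relatively clopen in each band. So it meets that band in $A_J\times J$, for some clopen $A_J\subset\partial Y_z$.

The element $z$ fixes a point of $Y_z$. It therefore preserves the compatible metric $\sum_j2^{-j}d(\gamma(j),\gamma'(j))$ on $\partial Y_z$, defined using rays from that point. For each $\varepsilon>0$, a compact metric space has only finitely many subsets at distance at least $\varepsilon$ from their complements. So some power $z^n$, $n>0$, preserves every $A_J$.

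The open sets $U\cap z^nU^*$ and $U^*\cap z^nU$ now miss all the bands, and hence miss $\Sigma$. By (5) they are empty. Thus $z^nU=U$, contradicting Corollary 4.

**Case (ii).** Fix crossing sides $U,U'\in y$, and let $V\in y$ be arbitrary. By (5), there are $s_n\in S$ with $s_no\to p\in V^*$. By Proposition 3, for large $n$ the side $W=s_n^{-1}V$ contains none of the four corners of $U,U'$.

Suppose that $W$ crosses both $U$ and $U'$. By Lemma 5(b), after replacing $U$ by $U^*$ or $U'$ by $U'^*$ as needed,
$$W\supset(U'\cap\operatorname{fr}U)\cup(U\cap\operatorname{fr}U')=\operatorname{fr}(U\cap U').$$
The connected set $Z\setminus W=\overline{W^*}$ misses this frontier and meets $U^*$. So it misses $U\cap U'$, and $W$ contains a corner, a contradiction.

So $W$ does not cross $U$, say. Since $W$ contains neither $U$ nor $U^*$, it is properly contained in one of them. Translating back by $s_n$, we see that every $V\in y$ is properly contained in another member of $y$.

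There are at most two $S$-orbits in $y$. Hence $V\subsetneq sV$ for some $V\in y$ and $s\in S$. This is impossible, because $S$ is torsion. ∎

## 7. Half-spaces and an invariant measure

Give $2^\Omega$ the product topology. Take the closure of the set of all directions and their complements, and remove $\emptyset$ and $\Omega$. Call the result $\mathcal H$, and call its elements *half-spaces*. For $x,y\in\Omega$, the set
$$\mathcal H(x,y)=\{H\in\mathcal H: x\in H,\ y\notin H\}$$
is compact and open in $\mathcal H$. We write $H^c=\Omega\setminus H$.

**Lemma 9.**

(a) *Half-spaces are nested: for $H,H'\in\mathcal H$, one of $H,H^c$ is disjoint from one of $H',H'^c$. In particular, $\mathcal H(x,y)$ is totally ordered by inclusion.*

(b) *If $w$ is between $x$ and $y$, then no half-space separates $w$ from both $x$ and $y$. Equivalently, $\mathcal H(x,y)=\mathcal H(x,w)\sqcup\mathcal H(w,y)$.*

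(c) *If $H_0\subsetneq H\subsetneq H_1$ are half-spaces, then $H_0\subset\widehat V$ and $H_1^c\subset\widehat{V^*}$ for some $V\in\mathcal U$.*

(d) *In (c), if $g$ has infinite order, $gH_0\supset H_0$ and $gH_1\subset H_1$, then $g^-\in\operatorname{fr}V$.*

*Proof.* A failure of (a) or (b) involves only finitely many coordinates, so it suffices to check them for directions.

(a) Directions at the same block are equal or disjoint. For different blocks $x,y$, use the notation of Lemma 7. Every direction at $x$, or its complement, lies in $P^c$. Every direction at $y$, or its complement, lies in $Q^c$. These two sets are disjoint.

(b) A direction at $w$ omits $w$ and at least one of $x,y$. Now let $v\neq w$. One of $x,y$ lies outside the direction at $w$ containing $v$. By Lemma 7, it lies in the same direction at $v$ as $w$ does.

(c) Choose $x_0\in H_0$, $x\in H\setminus H_0$, $y\in H_1\setminus H$ and $y_1\notin H_1$. Some direction $P$, at a block $w$, separates $\{x_0,x\}$ from $\{y,y_1\}$. The statement is symmetric under complementation, so assume $x_0,x\in P$. Comparing $P$ and $H_0$ in $\mathcal H(x_0,y_1)$ gives $H_0\subset P$.

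If $w\notin H_1$, then $w$ is between the points $x,y\in H_1$, contradicting (b). So $w\in H_1$. By (b) again, $H_1^c$ lies in a single direction at $w$. That direction contains $y_1$, so it is not $P$. Choose $V\in w$ distinguishing the two directions.

(d) For $n\ge0$ we have $g^{-n}\in L(x_0,y_1;V)$. Apply (3). ∎

Fix $x\in\Omega$ and a finite symmetric generating set of $G$. Since $G$ is transitive on $\Omega$, every half-space has a translate in the compact set $\bigcup_s\mathcal H(x,sx)$, where $s$ runs over the generators. By Zorn's lemma, every nonempty closed invariant subset of $\mathcal H$ contains a minimal such subset.

Let $P_0$ be the direction given by Proposition 8. **Fix a minimal nonempty closed invariant set $\mathcal M$ in the closure of the orbit $GP_0$ in $\mathcal H$.** Every orbit in $\mathcal M$ is dense. The non-isolated points form a closed invariant subset, so $\mathcal M$ is either discrete or has no isolated point.

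**Lemma 10.** *Every $H\in\mathcal M$ has virtually cyclic stabilizer $G_H$.*

*Proof.* We may assume $H\notin GP_0$. Then $H$ is a limit of other half-spaces. After taking complements if necessary, $H$ is the intersection of a strictly decreasing sequence $H_n$ in some $\mathcal H(x,y)$. Apply Lemma 9(c) to $H\subsetneq H_{n+1}\subsetneq H_n$ to obtain sides $V_n$.

For $g\in G_H$ we have $gH_n\to H$. So for large $n$, the half-space $gH_n$ lies in $\mathcal H(x,y)$ and is comparable with $H_n$.

If $g$ has finite order, this forces $gH_n=H_n$. A finitely generated torsion subgroup of $G_H$ therefore lies in some $L(x,y;V_n)$, and is finite by (3) and Lemma 1(c). Since finite subgroups have bounded order, all torsion subgroups of $G_H$ are finite.

If $g$ has infinite order, Lemma 9(d) shows that $\{g^+,g^-\}$ meets $\operatorname{fr}V_n$ for all large $n$. Distinct pairs $\{g^+,g^-\}$ are disjoint by Lemma 1(a). So the elements of $G_H$ have at most $m$ pairs of endpoints in total.

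We may assume that some $g\in G_H$ has infinite order. The stabilizer $K$ of $g^+$ in $G_H$ then has finite index. Let $\beta:K\to\mathbb R$ record the translation on the second factor of $Y_g\times\mathbb R$.

For $s\in K$, Lemma 1(a) gives $sg^is^{-1}=g^j$ with $i,j>0$, and applying $\beta$ gives $i=j$. The abelian group $\langle s,g^i\rangle$ is not $\mathbb Z^2$, since by Lemma 1(a) the elements of $\mathbb Z^2$ have infinitely many endpoints. So a positive power of $s$ lies in $\langle g\rangle$.

Thus $\ker\beta$ is torsion, hence finite, and $\beta(K)\subset\mathbb Q\,\beta(g)$. All finitely generated subgroups of $K$ are therefore virtually cyclic, and so are $K$ and $G_H$. ∎

**Proposition 11.** *If $\mathcal M$ has no isolated point, it carries a nonzero, non-atomic, $G$-invariant Borel measure that is finite on compact sets.*

*Proof.* An *interval* is a nonempty set of the form
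$$\{H\in\mathcal M:\ \Phi\subset H,\ \Psi\cap H=\emptyset\},$$
with $\Phi,\Psi\subset\Omega$ finite and nonempty. Intervals form a countable basis of compact open sets. Each is totally ordered, is convex in $(\mathcal M,\subset)$, and has a least and a greatest element. Each contains arbitrarily many disjoint intervals.

*Step 1: no interval $E$ contains two disjoint translates of itself.* Suppose $aE$ and $bE$ are disjoint subsets of $E$. Put $g_i=a^ib$ for $i\ge0$. The sets $g_iE\subset E$ are pairwise disjoint. So the $g_i$ have infinite order, and no two of them have a common positive power. By Lemma 1(a), the points $g_i^-$ are distinct. But Lemma 9(d), with $H_0=\min E$ and $H_1=\max E$, puts them all in one finite set.

For intervals $E,F$, let $(E:F)$ be the least number of translates of $F$ that cover $E$. It is finite by minimality and compactness. Fix an interval $E_0$.

*Step 2: $(E_0:F)$ is unbounded as $F$ varies.* Suppose it is always at most $N$. Choose disjoint intervals $E_1,\dots,E_r\subset E_0$ with $r=2N+1$. For any $F$, some translate of $F$ meets three of them, and so contains the middle one. Thus every interval contains a translate of some $E_j$ with $1\le j\le r$.

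Apply this to $r+1$ disjoint subintervals of $E_i$. It shows that $E_i$ contains two disjoint translates of some $E_{f(i)}$. A periodic point of the map $f:\{1,\dots,r\}\to\{1,\dots,r\}$ now contradicts Step 1.

*Step 3: the measure.* Choose $F_n$ with $(E_0:F_n)\to\infty$. Since $(E:F_n)\le(E:E_0)(E_0:F_n)$, we can pass to a subsequence for which
$$\mu(E)=\lim_n\frac{(E:F_n)}{(E_0:F_n)}$$
exists and is finite for every interval $E$. This function is $G$-invariant, and $\mu(E_0)=1$.

Suppose that a coordinate $w\in\Omega$ splits $E$ into two intervals, $E'=\{H\in E:w\notin H\}$ and $E''=\{H\in E:w\in H\}$. Take a least cover of $E$ by translates of $F_n$. Every member that meets both $E'$ and $E''$ contains $\max E'$. There are at most two such members, because among three convex subsets of a chain with a common point, one is covered by the other two. Hence
$$0\le(E':F_n)+(E'':F_n)-(E:F_n)\le2,$$
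and so $\mu(E)=\mu(E')+\mu(E'')$.

This is Kolmogorov's consistency condition. So $\mu$ extends uniquely to a Borel measure on each $\mathcal M\cap\mathcal H(x,y)$, and these extensions fit together to an invariant measure on $\mathcal M$. It has no atoms, because every orbit meets $E_0$ in an infinite set. ∎

## 8. Proof of the theorem

Let $\mu$ be counting measure if $\mathcal M$ is discrete, and the measure of Proposition 11 otherwise. Let $\nu$ be the measure on $\mathcal H$ obtained by adding to $\mu$ its image under complementation. Then
$$\rho(x,y)=\nu\big(\mathcal H(x,y)\big)$$
is a finite, nonzero, $G$-invariant pseudometric on $\Omega$. By Lemma 9(b),
$$\rho(x,y)=\rho(x,w)+\rho(w,y)\quad\text{if $w$ is between $x$ and $y$.} \tag{6}$$

**The pseudometric is unbounded.** Given $\rho(x,y)>0$, choose $V\in y$ with $x\in\widehat{V^*}$. By (4), there is $g$ with $gx,gy\in\widehat V\cup\{y\}$. One of these two blocks, say $w$, satisfies $\rho(y,w)\ge\rho(x,y)/2$. Then $w\in\widehat V$, so $y$ is between $x$ and $w$. By (6), $\rho(x,w)\ge\frac32\rho(x,y)$. Now iterate.

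**The discrete case.** The members of $\mathcal M$ and their complements form a nested invariant family, and only finitely many of them separate any two blocks. Such a family is the set of oriented edges of a simplicial $G$-tree [Du]. The set $\Omega$ maps equivariantly to the vertices, with distances counting the separating pairs $\{H,H^c\}$.

Since $\rho$ is unbounded, $G$ fixes no point of this tree. Stabilizers of oriented edges are virtually cyclic by Lemma 10. After subdividing to remove inversions, we obtain a splitting of $G$ over a virtually cyclic subgroup.

**The non-atomic case.** By nestedness, half-spaces realize at most one of the three partitions of four given blocks into pairs. So $\rho$ satisfies the four-point condition. Its metric quotient therefore spans an $\mathbb R$-tree $T$ on which $G$ acts isometrically [Ch, Chapter 2]. The orbits are unbounded. Write $\bar x\in T$ for the image of $x\in\Omega$.

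*Claim. If $\bar x\ne\bar y$, then the points $\bar w$ with $w$ between $x$ and $y$ form a dense subset of the segment $[\bar x,\bar y]$.*

These points lie on the segment by (6). For $H\in\mathcal H(x,y)$, put
$$t(H)=\nu\{H'\in\mathcal H(x,y):H'\subset H\}.$$
Enumerate $\Omega=\{x_1,x_2,\dots\}$. The map $H\mapsto\sum_{x_i\in H}2^{-i}$ embeds the chain $\mathcal H(x,y)$ in $\mathbb R$, and $t$ becomes the distribution function of a non-atomic measure. So the values of $t$ are dense in $[0,\rho(x,y)]$.

If $t(H_0)<t(H)<t(H_1)$, Lemma 9(c) gives a block $w=[V]\in H_1\setminus H_0$ between $x$ and $y$. By Lemma 9(b), $t(H_0)\le\rho(x,w)\le t(H_1)$. This proves the claim.

Now let $K\le G$ fix a nondegenerate arc of $T$ pointwise. We show that $K$ is finite. A subarc lies in a segment joining two images of blocks. So by the claim, $K$ fixes two points $\bar x\ne\bar y$.

By the claim again, there are blocks $w_1,w_2,\dots$ between $x$ and $y$ for which the numbers $\rho(x,w_i)$ are distinct and lie strictly between $0$ and $\rho(x,y)$. Choose $V_i\in w_i$ with $x\in\widehat{V_i}$ and $y\in\widehat{V_i^*}$.

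For $k\in K$ we have $\rho(x,kx)=0<\rho(x,w_i)$. By (6), $kx$ lies in the same direction at $w_i$ as $x$. The same holds for $ky$ and $y$. Thus $K\subset L(x,y;V_i)$.

There are at most two orbits in $\mathcal U$. After passing to a subsequence, $h_iV_i=V$ for a fixed side $V$ and some $h_i\in G$. Then
$$h_iK\subset L(x,y;V)\quad\text{for all }i.$$
These cosets are distinct, since $\rho(hx,[V])=\rho(x,w_i)$ for every $h\in h_iK$. By (3) and Lemma 1(d), $K$ is finite.

The action of $G$ on the minimal subtree of $T$ is thus nontrivial, with finite arc stabilizers of bounded order. This subtree is not a line. Otherwise $G$ would be virtually abelian, so the endpoints of an infinite-order element would have finite orbits, contrary to Corollary 4.

By [BF], $G$ splits over a finite-by-cyclic subgroup.

In both cases $G$ splits over a virtually cyclic subgroup, which is two-ended because $G$ is one-ended. ∎

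**Remark.** A recent preprint [HIJKW] shows that all torsion subgroups of CAT(0) groups are finite. It would make the arguments about torsion subgroups in Lemma 1, Proposition 8 and Lemma 10 unnecessary. We have not used it.
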